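\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\er}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title[Norms of random matrices with log-concave rows]{An elementary proof of the norm estimate for random matrices with log-concave rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, operator norm, log-concave vectors, Paouris inequality.}
\subjclass[2020]{60B20, 46B09, 52A23}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Strzelecka's bound for $\Ex\|X\colon \ell_{p'}^n\to\ell_q^m\|$, where $p,q\ge2$, $X_{ij}=A_{ij}Y_{ij}$, and the rows of $Y$ are independent, isotropic and log-concave. We quote only the Pr\'ekopa--Leindler inequality and Borell's basic facts on log-concave measures. Majorizing measures and Sudakov minoration are not needed, and the required moment bound for $\ell_p$-norms is proved directly, together with the Paouris inequality.
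\end{abstract}

\maketitle

\section{Introduction and main result}

The operator norm of a matrix dominates the norms of its rows and columns. For many random matrices this trivial bound is nearly sharp. In the Euclidean case this was shown by Seginer \cite{Se} for i.i.d.\ symmetric entries, and by Lata{\l}a, van Handel, and Youssef \cite{LHY} for independent centred Gaussian entries with arbitrary variances. For Gaussian matrices acting from $\ell_{p'}^n$ to $\ell_q^m$, $p,q\ge2$, it was shown up to logarithmic factors by Gu\'edon, Hinrichs, Litvak, and Prochno \cite{GHLP}. These factors were later removed by Lata{\l}a and Strzelecka \cite{LS2}.

Strzelecka \cite{St} extended the estimate of \cite{GHLP} to matrices with independent log-concave rows, whose entries may be dependent. Her proof rests on three substantial results:
\begin{enumerate}
\item[(i)] an inequality for empirical moments in uniformly convex spaces \cite{GR,GMPT}, obtained by constructing a majorizing measure;
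\item[(ii)] the comparison of weak and strong moments of $\ell_p$-norms \cite{LS1}, which builds on the Paouris inequality \cite{Pa};
\item[(iii)] a Sudakov-type minoration \cite{La2}.
\end{enumerate}
Today one may replace (ii) by H.~Zhang's comparison of moments for arbitrary norms \cite{ZhH}, or by the recent solution of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL,Mi}). Both are stronger theorems with longer proofs than we need, and they do not replace (i).

In this note we prove Strzelecka's theorem without quoting any of these results. Ingredient (iii) disappears. In place of (i) we use a greedy algorithm and one union bound. In place of (ii) we use an induction on moments and the Paouris inequality, for which we give a half-page proof.

Let us fix the terminology. A random vector $Y$ in $\er^n$ is isotropic if it is centred and its covariance matrix is the identity. By Borell's theorem \cite{Bo}, such a vector is log-concave if and only if it has a density $h$ with $\log h\colon\er^n\to[-\infty,\infty)$ concave. We write $A_i$ for the rows and $A^{(j)}$ for the columns of a matrix $A$, and $\|A\|_{p',q}$ for its norm from $\ell_{p'}^n$ to $\ell_q^m$. As in \cite{St}, the exponents $p,q$ are finite.

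\begin{theorem}\label{thm:main}
Let $m\ge2$, let $Y_1,\dots,Y_m$ be independent isotropic log-concave vectors in $\er^n$, and let $A$ be a deterministic $m\times n$ matrix. Put $X_{ij}=A_{ij}Y_{ij}$. Then for all $p,q\ge2$,
\begin{equation}\label{eq:main}
\Ex\|X\|_{p',q}\le C(p,q)\Bigl[(\log m)^{1/q}\max_i\|A_i\|_p+\max_j\|A^{(j)}\|_q+(\log m)^{1+\frac1q}\,\Ex\max_{i,j}|X_{ij}|\Bigr].
\end{equation}
\end{theorem}

\begin{remark}
For identically distributed rows this is \cite[Theorem 1.1]{St}. Our proof gives slightly more: it bounds $(\Ex\|X\|_{p',q}^q)^{1/q}$, with $\max_{i,j}|A_{ij}|$ in place of $\Ex\max_{i,j}|X_{ij}|$ and with explicit dependence on $p$ and $q$. See \eqref{eq:explicit}.
\end{remark}

Several ideas below come from earlier work. The reduction of the theorem to three estimates follows \cite{GHLP,St}, and the short computation in Lemma \ref{lem:columns} is the one from \cite{St}.

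Lemma \ref{lem:sampling} is a one-sided form of (i). The algorithm in its proof is a variant of the $p$-norm perceptron \cite{GLS}, which T.~Zhang \cite{ZhT} used to bound covering numbers. Counting records of updates and comparing with a second sample are standard in learning theory \cite{LW,VC}. The closest argument known to us is the proof of Bourgain's $\Lambda(p)$ theorem by Burstein, Iosevich, and Krause \cite{BIK}. There, too, one greedy descent controls all scales and is followed by a countable union bound, so we claim no novelty for this mechanism.

Lemma \ref{lem:rows} is a special case of (ii). The idea of expanding a power of a sum and applying the Paouris inequality after a log-concave change of measure goes back to Lata{\l}a \cite{La1}, who conditions on convex sets. We use positive weights instead, which avoids any decomposition into levels. Finally, our proof of the Paouris inequality shares with \cite{Pa,ALLOPT} the passage to a random low-dimensional image, but concludes with a direct computation for two independent copies.

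Section \ref{sec:prelim} lists the facts we quote and contains the proof of the Paouris inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\medskip
\noindent\textbf{Notation.} The letter $C$ stands for a universal constant which may change from line to line, while $C_1,C_2,C_3\ge1$ are fixed universal constants. The symbol $\|\cdot\|_r$ always means the $\ell_r$-norm, $B_r^n$ is its unit ball in $\er^n$, $|\cdot|=\|\cdot\|_2$, and $\frac1p+\frac1{p'}=1$. We write $\#J$ for the cardinality of $J$, and $y_J=(y_j)_{j\in J}$.

\section{Preliminaries}\label{sec:prelim}

We use two classical facts, both of which can be found in \cite{BGVV}. The first is the Pr\'ekopa--Leindler inequality: for measurable $F,G,H\colon\er^n\to[0,\infty)$,
\begin{equation}\label{eq:PL}
H\Bigl(\frac{x+y}2\Bigr)\ge\sqrt{F(x)G(y)}\ \text{ for all }x,y
\quad\Longrightarrow\quad
\int H\ge\Bigl(\int F\int G\Bigr)^{1/2},
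\end{equation}
together with its consequence that marginals of log-concave functions are log-concave. The second is Borell's lemma \cite[Theorem 2.4.6]{BGVV}: if $Z$ is a log-concave vector, not necessarily centred, and $\theta\in\er^n$, then
\begin{equation}\label{eq:Borell}
\bigl(\Ex|\langle Z,\theta\rangle|^r\bigr)^{1/r}\le C_1\frac rs\bigl(\Ex|\langle Z,\theta\rangle|^s\bigr)^{1/s}\qquad\text{for } r\ge s\ge1 .
\end{equation}

We also need the smoothness of $\psi(w)=\frac12\|w\|_p^2$ for $p\ge2$:
\begin{equation}\label{eq:smooth}
\psi(w+x)\le\psi(w)+\langle x,\nabla\psi(w)\rangle+\frac p2\|x\|_p^2 .
\end{equation}
Indeed, $\psi$ is of class $C^1$, and at $w\ne0$ its second derivative in the direction $x$ equals
\[
(p-1)\|w\|_p^{2-p}\sum_j|w_j|^{p-2}x_j^2-(p-2)\|w\|_p^{2-2p}\Bigl(\sum_j|w_j|^{p-1}\sgn(w_j)x_j\Bigr)^2,
\]
which is at most $(p-1)\|x\|_p^2$ by H\"older's inequality.

The next statement is the Paouris inequality \cite{Pa}. We prove it to keep the note self-contained.

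\begin{proposition}\label{prop:Paouris}
If $Y$ is an isotropic log-concave vector in $\er^n$ and $r\ge1$, then
\[
(\Ex|Y|^r)^{1/r}\le C_2(\sqrt n+r).
\]
\end{proposition}

\begin{proof}
Let $k=\lceil6r\rceil$ and $u>0$, and let $\gamma$ be the standard Gaussian density on $\er^k$. For a fixed $k\times n$ matrix $\Gamma$ and $x\in\er^k$ put
\[
\rho(x)=\Ex\gamma(x-\Gamma Y),\qquad \rho_u(x)=\Ex\ind_{\{|Y|\ge u\}}\gamma(x-\Gamma Y)\le\rho(x).
\]
The density $\rho$ is log-concave, being a marginal of a log-concave function. Hence $\sqrt{\rho(0)}\int\sqrt\rho\le\int\rho(x/2)\,dx=2^k$. By H\"older's inequality,
\[
\Pr(|Y|\ge u)^3=\Bigl(\int\rho_u\Bigr)^3\le\Bigl(\int\sqrt{\rho_u}\Bigr)^2\int\rho_u^2\le\frac{4^k}{\rho(0)}\int\rho_u^2 .
\]
Since $\int\gamma(x-a)\gamma(x-b)\,dx=(4\pi)^{-k/2}e^{-|a-b|^2/4}$, for an independent copy $Y'$ of $Y$ we get
\begin{equation}\label{eq:copies}
\rho(0)\,\Pr(|Y|\ge u)^3\le4^k(4\pi)^{-k/2}\,\Ex\ind_{\{|Y'|\ge u\}}e^{-|\Gamma(Y-Y')|^2/4}.
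\end{equation}

We now average over $\Gamma$ with i.i.d.\ $\mathcal N(0,1/n)$ entries, for which $\Ex_\Gamma e^{-s|\Gamma y|^2}=(1+2s|y|^2/n)^{-k/2}$. Jensen's inequality and $\Ex|Y|^2=n$ give
\[
\Ex_\Gamma\rho(0)=(2\pi)^{-k/2}\,\Ex(1+|Y|^2/n)^{-k/2}\ge(4\pi)^{-k/2}.
\]
Thus \eqref{eq:copies} yields
\begin{align*}
4^{-k}\,\Pr(|Y|\ge u)^3&\le\Ex\ind_{\{|Y'|\ge u\}}\Bigl(1+\frac{|Y-Y'|^2}{2n}\Bigr)^{-k/2}\\
&\le\Bigl(\frac{\sqrt{8n}}u\Bigr)^k+\Pr\bigl(|Y'|\ge u,\ |Y-Y'|\le u/2\bigr).
\end{align*}
On the last event $\langle Y,Y'/|Y'|\rangle\ge u/2$. Conditioning on $Y'$ and using \eqref{eq:Borell} with Chebyshev's inequality, we see that its probability is at most $(2C_1k/u)^k$. Hence $\Pr(|Y|\ge u)^3\le(L/u)^k$ with $L=12\sqrt n+8C_1k$. In particular $\Pr(|Y|\ge u)\le(L/u)^{2r}$ for $u\ge L$, and integration gives $\Ex|Y|^r\le2L^r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

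Throughout this section $m\ge2$ and $p,q\ge2$. The first lemma bounds the operator norm by two quantities, and the other two estimate them.

\begin{lemma}\label{lem:sampling}
Every $m\times n$ random matrix $X$ with independent rows satisfies
\[
\Ex\|X\|_{p',q}^q\le C^q\Bigl[\sup_{t\in B_{p'}^n}\sum_{i=1}^m\Ex|\langle X_i,t\rangle|^q+p\log m\;\Ex\max_i\|X_i\|_p^q\Bigr].
\]
\end{lemma}

\begin{lemma}\label{lem:rows}
Let $Y$ be an isotropic log-concave vector in $\er^n$, let $a\in\er^n$, and let $r=kp$ for a positive integer $k$. Then
\[
\bigl(\Ex\|(a_jY_j)_j\|_p^r\bigr)^{1/r}\le Cp\bigl(\|a\|_p+r\|a\|_\infty\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:columns}
For $X$ as in Theorem \ref{thm:main} and $t\in B_{p'}^n$,
\[
\sum_{i=1}^m\Ex|\langle X_i,t\rangle|^q\le(C_1q)^q\max_j\|A^{(j)}\|_q^q .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be the least multiple of $p$ with $r\ge q+\log m$. Then $m^{1/r}\le e$, so Lemma \ref{lem:rows} gives
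\[
\Bigl(\Ex\max_i\|X_i\|_p^q\Bigr)^{1/q}\le\Bigl(\sum_{i=1}^m\Ex\|X_i\|_p^r\Bigr)^{1/r}\le Cp\Bigl(\max_i\|A_i\|_p+r\max_{i,j}|A_{ij}|\Bigr).
\]
Inserting this bound and Lemma \ref{lem:columns} into Lemma \ref{lem:sampling}, we obtain
\begin{multline}\label{eq:explicit}
\bigl(\Ex\|X\|_{p',q}^q\bigr)^{1/q}\le Cq\max_j\|A^{(j)}\|_q\\
+Cp\,(p\log m)^{1/q}\Bigl(\max_i\|A_i\|_p+(p+q+\log m)\max_{i,j}|A_{ij}|\Bigr).
\end{multline}
By \eqref{eq:Borell} we have $\Ex|Y_{ij}|\ge(2C_1)^{-1}$, so $\max_{i,j}|A_{ij}|\le2C_1\Ex\max_{i,j}|X_{ij}|$. Since $\log m\ge\log2$, inequality \eqref{eq:main} follows.
\end{proof}

It remains to prove the lemmas. The idea of the first proof is that the rows on which $t$ is large can be identified by a short code, and there are few short codes.

\begin{proof}[Proof of Lemma \ref{lem:sampling}]
We begin with $2m$ deterministic vectors $x_\alpha\in B_p^n$, indexed by $\alpha\in\{1,\dots,m\}\times\{-1,1\}$.

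\textbf{Step 1: encoding the level sets.}
Consider $4m+1$ operations on pairs $(w,\delta)\in\er^n\times(0,1]$: the \emph{moves} $(w,\delta)\mapsto(w\pm\delta x_\alpha/p,\delta)$ and the \emph{halving} $(w,\delta)\mapsto(w,\delta/2)$. A \emph{word} $\omega$ is a finite sequence of operations, and $\ell(\omega)$ is its length. Applied to $(0,1)$, a word produces a pair $(w,\delta)$, and we set
\[
I(\omega)=\{\alpha\colon|\langle x_\alpha,\nabla\psi(w)\rangle|>2\delta\}.
\]
We claim that for every $t\in B_{p'}^n$ there are words $\omega_0,\omega_1,\dots$ such that
\begin{gather}
\{\alpha\colon|\langle x_\alpha,t\rangle|>3\cdot2^{-k}\}\subset I(\omega_k)\subset\{\alpha\colon|\langle x_\alpha,t\rangle|>2^{-k}\},\label{eq:levels}\\
\sum_{k\ge0}4^{-k}\ell(\omega_k)\le2p.\label{eq:budget}
\end{gather}

Let $\Phi(w)=\psi(w)-\langle w,t\rangle$. Then $\Phi(0)=0$ and $\Phi(w)\ge\frac12\|w\|_p^2-\|w\|_p\ge-\frac12$. Start at $(0,1)$ and repeat the following rule. If $\eta\langle x_\alpha,t-\nabla\psi(w)\rangle>\delta$ for some $\alpha$ and some sign $\eta$, move to $w+\eta\delta x_\alpha/p$; otherwise halve $\delta$. By \eqref{eq:smooth} each move lowers $\Phi$ by at least $\delta^2/p-\delta^2/(2p)=\delta^2/(2p)$. Thus the numbers $n_k$ of moves made with $\delta=2^{-k}$ satisfy $\sum_k4^{-k}n_k\le p$, and in particular they are finite.

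Let $\omega_k$ record all operations performed before $\delta$ drops below $2^{-k}$. At that moment $|\langle x_\alpha,t-\nabla\psi(w)\rangle|\le\delta=2^{-k}$ for all $\alpha$, which gives \eqref{eq:levels}. Moreover, $\ell(\omega_k)=k+n_0+\dots+n_k$, so the sum in \eqref{eq:budget} is at most $\frac49+\frac43p\le2p$.

\textbf{Step 2: a random half of the vectors.}
Let $\eps_1,\dots,\eps_m$ be independent symmetric signs, let $T=\{(i,\eps_i)\colon i\le m\}$, and put
\[
\Delta(\omega)=\#(I(\omega)\cap T)-2\,\#(I(\omega)\setminus T).
\]
The contributions of different $i$ to $\Delta(\omega)$ are independent. Each is either identically $0$, or identically $-1$, or uniform on $\{1,-2\}$. Since $\frac12(\frac32+\frac49)<1$, we have $\Ex(3/2)^{\Delta(\omega)}\le1$. There are $(4m+1)^l$ words of length $l$, so
\[
\Xi:=\sum_\omega(8m+2)^{-\ell(\omega)}(3/2)^{\Delta(\omega)}\qquad\text{satisfies}\qquad\Ex\,\Xi\le2 .
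\]
Each summand is at most $\Xi\le e^\Xi$, and $\log\frac32>\frac13$. Hence, for all words simultaneously,
\begin{equation}\label{eq:union}
\Delta(\omega)\le3\ell(\omega)\log(8m+2)+3\,\Xi .
\end{equation}

For $s\in[0,1]$ we have
\[
6^{-q}s^q\le\sum_{k\ge0}2^{-kq}\ind_{\{s>3\cdot2^{-k}\}}\qquad\text{and}\qquad\sum_{k\ge0}2^{-kq}\ind_{\{s>2^{-k}\}}\le\tfrac43s^q .
\]
Combining this with \eqref{eq:levels}--\eqref{eq:union} and $2^{-kq}\le4^{-k}$, we get for every $t\in B_{p'}^n$
\begin{align*}
6^{-q}\sum_{\alpha\in T}|\langle x_\alpha,t\rangle|^q
&\le\sum_{k\ge0}2^{-kq}\,\#(I(\omega_k)\cap T)
=\sum_{k\ge0}2^{-kq}\bigl(2\,\#(I(\omega_k)\setminus T)+\Delta(\omega_k)\bigr)\\
&\le3\sum_{\alpha\notin T}|\langle x_\alpha,t\rangle|^q+6p\log(8m+2)+4\,\Xi .
\end{align*}
By homogeneity, arbitrary vectors $x_\alpha\in\er^n$ therefore satisfy
\begin{equation}\label{eq:half}
\Ex_\eps\sup_{t\in B_{p'}^n}\sum_{i=1}^m\Bigl(6^{-q}|\langle x_{i,\eps_i},t\rangle|^q-3|\langle x_{i,-\eps_i},t\rangle|^q\Bigr)\le Cp\log m\;\max_\alpha\|x_\alpha\|_p^q .
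\end{equation}

\textbf{Step 3: symmetrisation.}
We may assume that $\Ex\max_i\|X_i\|_p^q<\infty$. Let $X'$ be an independent copy of $X$, and apply \eqref{eq:half} conditionally with $x_{i,1}=X_i$ and $x_{i,-1}=X_i'$. Exchanging $X_i$ with $X_i'$ for any set of indices $i$ preserves the law of $(X,X')$, so
\[
\Ex\sup_{t\in B_{p'}^n}\sum_{i=1}^m\Bigl(6^{-q}|\langle X_i,t\rangle|^q-3|\langle X_i',t\rangle|^q\Bigr)\le2Cp\log m\;\Ex\max_i\|X_i\|_p^q .
\]
Moving the expectation over $X'$ inside the supremum shows that the left-hand side is at least $6^{-q}\Ex\|X\|_{p',q}^q-3\sup_t\sum_i\Ex|\langle X_i,t\rangle|^q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rows}]
Let $\varphi(s)=e^s$ for $s\le0$ and $\varphi(s)=1+s$ for $s\ge0$. The function $\log\varphi$ is concave and $1$-Lipschitz, and $\varphi(s/2)\ge\varphi(s)/2$. Hence
\begin{equation}\label{eq:phi}
\varphi\Bigl(\frac{s+s'}2\Bigr)\ge\frac12\varphi(s)e^{-|s'|/2}\qquad\text{for all }s,s'\in\er .
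\end{equation}
Put $S(y)=\sum_j|a_j|^p\bigl(\varphi(y_j)^p+\varphi(-y_j)^p\bigr)$, so that
\begin{equation}\label{eq:S}
\|(a_jy_j)_j\|_p^p\le S(y)\le2\sum_j|a_j|^p(1+|y_j|)^p .
\end{equation}
For $0\le l<k$, the function $S^l$ is a linear combination, with nonnegative coefficients, of the log-concave functions
\[
f(y)=\prod_{\nu=1}^l\varphi(\eta_\nu y_{j_\nu})^p,\qquad \eta_\nu\in\{-1,1\},\quad j_\nu\in\{1,\dots,n\}.
\]
It suffices to show that each such $f$ satisfies
\begin{equation}\label{eq:step}
\Ex f(Y)S(Y)\le M^p\,\Ex f(Y),\qquad\text{where } M=Cp\bigl(\|a\|_p+r\|a\|_\infty\bigr).
\end{equation}
Indeed, then $\Ex S(Y)^{l+1}\le M^p\,\Ex S(Y)^l$ for all $l<k$. This gives $\Ex S(Y)^k\le M^r$, and the lemma follows from \eqref{eq:S}.

Fix $f$ and let $h$ be the density of $Y$. Put $g(y)=\exp(-p\sum_{\nu\le l}|y_{j_\nu}|)$, so that $\Ex g(Y)\ge e^{-lp}$ by Jensen's inequality. By \eqref{eq:phi} and the log-concavity of $h$, we may apply \eqref{eq:PL} to $F=f^2h$, $G=gh$, and $H=2^{lp}fh$. We obtain
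\begin{equation}\label{eq:reverse}
\bigl(\Ex f(Y)^2\bigr)^{1/2}\le(2\sqrt e)^{lp}\,\Ex f(Y)\le4^r\,\Ex f(Y).
\end{equation}

Let $V$ be a random vector with the log-concave density $fh/\Ex f(Y)$, and let $\sigma_j=(\Ex V_j^2)^{1/2}$. For a nonempty set $J\subset\{1,\dots,n\}$, the Cauchy--Schwarz inequality and \eqref{eq:reverse} give $\Ex|V_J|^r\le4^r(\Ex|Y_J|^{2r})^{1/2}$. The vector $Y_J$ is isotropic and log-concave, so by Proposition \ref{prop:Paouris},
\[
\sum_{j\in J}\sigma_j^2\le\bigl(\Ex|V_J|^r\bigr)^{2/r}\le16\bigl(\Ex|Y_J|^{2r}\bigr)^{1/r}\le C_3^2(\#J+r^2).
\]
Take $J=\{j\colon\sigma_j>2C_3\}$. Then $C_3^2\,\#J\le\frac14\sum_{j\in J}\sigma_j^2$, and therefore $|\sigma_J|\le2C_3r$ (trivially so if $J$ is empty). Since $p\ge2$,
\[
\|(a_j\sigma_j)_j\|_p\le2C_3\|a\|_p+\|a\|_\infty|\sigma_J|\le2C_3\bigl(\|a\|_p+r\|a\|_\infty\bigr).
\]
Finally, \eqref{eq:S}, Minkowski's inequality, and \eqref{eq:Borell} applied to the coordinates of $V$ yield
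\[
\Bigl(\frac{\Ex f(Y)S(Y)}{\Ex f(Y)}\Bigr)^{1/p}=\bigl(\Ex S(V)\bigr)^{1/p}\le2\bigl(\|a\|_p+C_1p\,\|(a_j\sigma_j)_j\|_p\bigr).
\]
The last two displays prove \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:columns}]
As $p'\le2$, we have $\sum_jt_j^2\le1$. By \eqref{eq:Borell}, isotropy, and Jensen's inequality with the weights $t_j^2$,
\[
\Ex|\langle X_i,t\rangle|^q\le(C_1q)^q\Bigl(\sum_jA_{ij}^2t_j^2\Bigr)^{q/2}\le(C_1q)^q\sum_j|A_{ij}|^qt_j^2 .
\]
Summing over $i$ gives at most $(C_1q)^q\sum_jt_j^2\|A^{(j)}\|_q^q\le(C_1q)^q\max_j\|A^{(j)}\|_q^q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALLOPT} R.~Adamczak, R.~Lata{\l}a, A.~E.~Litvak, K.~Oleszkiewicz, A.~Pajor, and N.~Tomczak-Jaegermann, \emph{A short proof of Paouris' inequality}, Canad. Math. Bull. \textbf{57} (2014), 3--8.

\bibitem{BKL} P.~Bizeul, B.~Klartag, and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

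\bibitem{Bo} C.~Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. \textbf{12} (1974), 239--252.

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas, and B.-H.~Vritsiou, \emph{Geometry of isotropic convex bodies}, Math. Surveys Monogr. 196, Amer. Math. Soc., 2014.

\bibitem{BIK} W.~Burstein, A.~Iosevich, and B.~Krause, \emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds}, arXiv:2609.12566.

\bibitem{GLS} A.~J.~Grove, N.~Littlestone, and D.~Schuurmans, \emph{General convergence results for linear discriminant updates}, Mach. Learn. \textbf{43} (2001), 173--210.

\bibitem{GHLP} O.~Gu\'edon, A.~Hinrichs, A.~E.~Litvak, and J.~Prochno, \emph{On the expectation of operator norms of random matrices}, Lecture Notes in Math. 2169, Springer, 2017, 151--162.

\bibitem{GMPT} O.~Gu\'edon, S.~Mendelson, A.~Pajor, and N.~Tomczak-Jaegermann, \emph{Majorizing measures and proportional subsets of bounded orthonormal systems}, Rev. Mat. Iberoam. \textbf{24} (2008), 1075--1095.

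\bibitem{GR} O.~Gu\'edon and M.~Rudelson, \emph{$L_p$-moments of random vectors via majorizing measures}, Adv. Math. \textbf{208} (2007), 798--823.

\bibitem{La1} R.~Lata{\l}a, \emph{Order statistics and concentration of $l_r$ norms for log-concave vectors}, J. Funct. Anal. \textbf{261} (2011), 681--696.

\bibitem{La2} R.~Lata{\l}a, \emph{Sudakov-type minoration for log-concave vectors}, Studia Math. \textbf{223} (2014), 251--274.

\bibitem{LHY} R.~Lata{\l}a, R.~van Handel, and P.~Youssef, \emph{The dimension-free structure of nonhomogeneous random matrices}, Invent. Math. \textbf{214} (2018), 1031--1080.

\bibitem{LS1} R.~Lata{\l}a and M.~Strzelecka, \emph{Weak and strong moments of $\ell_r$-norms of log-concave vectors}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3597--3608.

\bibitem{LS2} R.~Lata{\l}a and M.~Strzelecka, \emph{Operator $\ell_p\to\ell_q$ norms of Gaussian matrices}, arXiv:2502.02186.

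\bibitem{LW} N.~Littlestone and M.~K.~Warmuth, \emph{Relating data compression and learnability}, manuscript, 1986.

\bibitem{Mi} E.~Milman, \emph{Presenting a simple proof of the KLS theorem via the moment map}, arXiv:2612.30976.

\bibitem{Pa} G.~Paouris, \emph{Concentration of mass on convex bodies}, Geom. Funct. Anal. \textbf{16} (2006), 1021--1049.

\bibitem{Se} Y.~Seginer, \emph{The expected norm of random matrices}, Combin. Probab. Comput. \textbf{9} (2000), 149--166.

\bibitem{St} M.~Strzelecka, \emph{Estimates of norms of log-concave random matrices with dependent entries}, arXiv:1902.01150.

\bibitem{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.

\bibitem{ZhH} H.~Zhang, \emph{Weak and strong moments of log-concave measures}, arXiv:2611.18867.

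\bibitem{ZhT} T.~Zhang, \emph{Covering number bounds of certain regularized linear function classes}, J. Mach. Learn. Res. \textbf{2} (2002), 527--550.

\end{thebibliography}

\end{document}
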